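\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\Mat{{\rm Mat}_2}
\def\Pic{{\rm Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{2-torsion points on theta divisors of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth complex curve of genus $g\ge 2$ has at least
$\frac15\bigl((\frac{5+\sqrt5}{2})^{g+1}+(\frac{5-\sqrt5}{2})^{g+1}\bigr)$
non-vanishing theta constants. For Jacobians this is an exponential improvement of the bound $3^g$ of Pareschi and Salvati Manni. It follows from a surjectivity theorem, valid on every smooth curve, for products of three theta functions of rank two.
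\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\ge 2$ over $\CC$, with canonical bundle $K$ and Jacobian $J$. We write
\[N(C):=\#\{\kappa\in\Pic^{g-1}C\ :\ \kappa^2\cong K,\ h^0(\kappa)=0\}.\]
By Riemann's theorem this is the number of theta constants which do not vanish at a period matrix of $C$. Equivalently, a symmetric theta divisor $\Theta\subset J$ contains $\Theta(2)=4^g-N(C)$ points of $J[2]$. On a general curve all the $2^{g-1}(2^g+1)$ even theta characteristics are counted by $N(C)$. Special curves have vanishing thetanulls, that is, effective even theta characteristics, and one would like to know how many there can be. On a hyperelliptic curve $N(C)=\binom{2g+1}{g}$ (\cite{Mu}).

The published lower bounds for $N(C)$ that we know of are special cases of results on all principally polarized abelian varieties. The first, due to Marcucci and Pirola (\cite{MP}), was improved by Auffarth, Pirola and Salvati Manni (\cite{APS}). Then Pareschi and Salvati Manni (\cite{PSM}) proved that a theta divisor misses at least $3^g$ points of order dividing two, a result later extended to $n$-torsion points in \cite{Pa}. They also showed that equality occurs only for products of elliptic curves, and asked for an estimate in the irreducible case, suggesting the hyperelliptic number as the extremal one (\cite[\S4.5]{PSM}).

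Here we address this question for Jacobians. Let
\[F_g:=\frac15\left(\Bigl(\frac{5+\sqrt5}{2}\Bigr)^{g+1}+\Bigl(\frac{5-\sqrt5}{2}\Bigr)^{g+1}\right).\]

\begin{theorem}\label{main}
Every smooth complex curve $C$ of genus $g\ge 2$ satisfies
\[N(C)\ge F_g.\]
In other words, $\Theta(2)\le 4^g-F_g$ for all symmetric theta divisors of its Jacobian.
\end{theorem}

The integers $F_g$ grow like $(3.618\ldots)^g$. In low genus they are close to the hyperelliptic numbers:
\[\begin{array}{c|ccccccc}
g&2&3&4&5&6&7&8\\ \hline
3^g&9&27&81&243&729&2187&6561\\
F_g&10&35&125&450&1625&5875&21250\\
\binom{2g+1}{g}&10&35&126&462&1716&6435&24310
\end{array}\]
Thus Theorem \ref{main} is sharp for $g\le 3$. For $g\ge 4$ it falls short of the inequality $N(C)\ge\binom{2g+1}{g}$, which we can prove only for certain curves of small gonality (Proposition \ref{pencils}).

The bound $3^g$ is obtained in \cite{PSM} as the quotient $6^g/2^g$, by multiplying three spaces of second order theta functions and applying theorems of Kempf and Koizumi. We borrow this plan, but replace the Jacobian by the moduli stack of rank two vector bundles on $C$ with trivial determinant. The number $6^g$ is then replaced by a Verlinde number, equal to $2^gF_g$. The main point is the analogue of the surjectivity statement (Theorem \ref{surj}), which is needed precisely on the most special curves.

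\section{Preliminaries}

We start with the abelian result that we need (\cite[Thm 3]{Ke}, in the corrected form given in \cite[Thm 2.1]{PSM}).

\begin{theorem}\label{kempf} \emph{(Kempf)}
Let $\Theta$ be a symmetric theta divisor on a principally polarized abelian variety $A$, let $L=\OO_A(\Theta)$, and let $t_y$ be the translation by $y\in A$. Then the multiplication map
\[H^0(L^2)\otimes H^0(t_y^*L^2)\rightarrow H^0(L^2\otimes t_y^*L^2)\]
has rank $\#\{\eta\in A[2]: y+\eta\notin\Theta\}$.
\end{theorem}

Next we recall theta functions of rank two, described as conformal blocks (\cite{TUY}, \cite[Cor. 2.5]{B3}). Let $\fg=\mathfrak{sl}_2$ and let $\widehat\fg$ be the affine Lie algebra, a central extension of $\fg\otimes\CC((z))$. Let $H_k$ be its irreducible vacuum module of level $k$. The tensor product of the highest weight vectors generates a copy of $H_{k+l}$ inside $H_k\otimes H_l$. Restriction of linear forms to these submodules makes $\bigoplus_k H_k^*$ a commutative graded ring.

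Fix a point $o\in C$ and a formal coordinate $z$ at $o$, and put $U=C\setminus\{o\}$. The Lie algebra $\fg(U)=\fg\otimes\OO(U)$ acts on $H_k$ through Laurent expansion at $o$. We denote by $R_k\subset H_k^*$ the space of linear forms vanishing on $\fg(U)H_k$. For $p,q\in U$, possibly equal, we denote by $R_k(p,q)$ the space of linear maps $u:H_k\rightarrow\Mat(\CC)$ such that
\begin{equation}\label{ward}
u(\xi h)=\xi(p)\,u(h)-u(h)\,\xi(q)\qquad\hbox{for all }\xi\in\fg(U),\ h\in H_k.
\end{equation}
Such a map is a $2\times 2$ matrix with entries in $H_k^*$. Hence we have associative products
\begin{gather*}
R_k\otimes R_l\rightarrow R_{k+l},\qquad R_k\otimes R_l(p,q)\rightarrow R_{k+l}(p,q),\\
R_k(p,a)\otimes R_l(a,q)\rightarrow R_{k+l}(p,q),
\end{gather*}
the last one being the product of matrices. Their images will be denoted by juxtaposition. The scalar matrices give an inclusion $R_k\subset R_k(p,p)$.

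Let $\cM$ be the moduli stack of $SL_2$-bundles on $C$, let $\cL$ be its determinant line bundle, and let $\cE_x$ be the restriction of the universal bundle to $\{x\}\times\cM$. By \cite{BL}, \cite{Pau} and \cite{LS} we have, for $p\ne q$,
\begin{equation}\label{geom}
R_k=H^0(\cM,\cL^k),\qquad R_k(p,q)=H^0(\cM,\cL^k\otimes\cE_p\otimes\cE_q^\vee).
\end{equation}
(In these references the second space appears as the space of sections of a line bundle on the stack of quasi-parabolic bundles, which is a $\PP^1\times\PP^1$-bundle over $\cM$.) The first two products above become the multiplication of sections, see \cite[\S2]{Ma}. Moreover $R_k$ is also the space of sections of $\cL^k$ on the coarse moduli space $SU_C(2)$ (\cite{BL}).

The Verlinde formula (\cite{B3}) gives $\dim R_1=2^g$ and, for $p\ne q$,
\[\dim R_k(p,q)=\Bigl(\frac{k+2}{2}\Bigr)^{g-1}\ \sum_{j=1}^{k+1}\frac{4\cos^2\frac{j\pi}{k+2}}{\bigl(\sin\frac{j\pi}{k+2}\bigr)^{2g-2}}.\]
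For $k=3$ note that $4\sin^2\frac{j\pi}5=5/\gamma$ and $4\cos^2\frac{j\pi}5=\gamma^2/5$, where $\gamma$ takes each of the values $(5\pm\sqrt5)/2$ twice. We get
\begin{equation}\label{dims}
\dim R_1(p,q)=2^g,\qquad \dim R_2(p,q)=4^g,\qquad \dim R_3(p,q)=2^gF_g.
\end{equation}
The middle equality holds for $p=q$ too. Indeed $R_2(p,p)$ is the sum of its scalar and traceless parts. These are the spaces of conformal blocks of level two for the trivial and the adjoint representation at $p$, whose dimensions are $2^{g-1}(2^g+1)$ and $2^{g-1}(2^g-1)$.

Theta constants enter through the following result (\cite{B1}; see also Proposition 2 of \cite{B2} and the lines following it).

\begin{theorem}\label{beauville} \emph{(Beauville)}
The dimension of the kernel of $\mathrm{Sym}^2R_1\rightarrow R_2$ is the number of vanishing thetanulls of $C$. Equivalently, $\dim R_1R_1=N(C)$.
\end{theorem}

Surjectivity of higher multiplication maps was proved in \cite{vGP} (degree four) and in \cite{OP} (degree three, genus four) for curves without vanishing thetanulls, and in \cite{Abe} (all degrees) for general curves. We will use the pointed version of the latter result: for a general pointed curve, the Cox ring of the stack of quasi-parabolic $SL_2$-bundles is generated in levels one and two (\cite[Thm 1.5]{Ma}). Take two marked points. The components of weights $(1,0)$ and $(0,1)$ vanish, because the automorphism $-1$ of a bundle acts on them by $-1$. Hence in level three and weight $(1,1)$ the statement reads as follows.

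\begin{theorem}\label{manon} \emph{(Manon)}
For a general $2$-pointed curve $(C,p,q)$ of genus $g$,
\begin{equation}\label{generic}
R_3(p,q)=R_1R_2(p,q)+R_2R_1(p,q).
\end{equation}
\end{theorem}

Finally, we need these spaces in families. Let $\cC\rightarrow B$ be a family of smooth curves over a smooth connected affine variety. Let $o$ be a section with a formal coordinate $z$ along it, and let $p,q$ be sections of $\cU=\cC\setminus o(B)$. The above definitions, applied to $\OO(B)$-linear maps on $H_k\otimes\OO(B)$, give $\OO(B)$-modules $\cR_k$ and $\cR_k(p,q)$. They are the duals of the corresponding modules of $\fg(\cU)$-coinvariants. The coinvariants commute with base change. They are finitely generated, whether or not $p$ and $q$ meet, because $H_k\otimes\OO(B)$ is finitely generated over the enveloping algebra of $\fg(\cU)$. (As usual, this follows from the Poincar\'e--Birkhoff--Witt theorem: modulo $\fg(\cU)$ and the positive loops, the loop algebra is spanned by finitely many elements $X\otimes z^{-j}$ with $X$ nilpotent, and these act locally nilpotently.) As $B$ is reduced, the coinvariants are locally free whenever their fibre dimension is constant.

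Therefore $\cR_k$, $\cR_2(p,q)$, and all the $\cR_k(p,q)$ with $p,q$ disjoint, are vector bundles which commute with base change. In particular (\ref{generic}) is an open condition.

\section{Proof of Theorem \ref{main}}

\subsection{ } We call a pair $(p,q)$ of points of $C$ \emph{good} if none of the $4^g$ square roots of $K(q-p)$ is effective. This is an open condition in families. It forces $p\ne q$, since odd theta characteristics are effective. By Lemma \ref{good} below, on every curve and for every $p$, the pair $(p,q)$ is good for all but finitely many $q$. We will prove

\begin{theorem}\label{surj}
Let $C$ be any smooth complex curve of genus $g\ge 2$ and let $(p,q)$ be a good pair. Then the multiplication map
\[R_1\otimes R_1\otimes R_1(p,q)\rightarrow R_3(p,q)\]
is surjective.
\end{theorem}

This map factors through $R_1R_1\otimes R_1(p,q)$. Therefore Theorem \ref{surj}, Theorem \ref{beauville} and (\ref{dims}) give
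\[N(C)\cdot 2^g\ \ge\ 2^gF_g,\]
which is Theorem \ref{main}.

\subsection{ } The first step towards Theorem \ref{surj} is a rank two version of Kempf's theorem.

\begin{proposition}\label{iso}
If $(p,q)$ is good then $R_1\otimes R_1(p,q)\rightarrow R_2(p,q)$ is an isomorphism.
\end{proposition}

\begin{proof}
Source and target have dimension $4^g$, so it is enough to prove injectivity. We restrict to split bundles. Let $\cP$ be a Poincar\'e bundle on $C\times J$, where $J=\Pic^0C$, and let $j:J\rightarrow\cM$ be the morphism defined by $\cP\oplus\cP^{-1}$. We pull back by $j$ the sections (\ref{geom}), keeping only the upper left entry in the case of matrices. This gives maps
\[\rho:R_k\rightarrow H^0(J,j^*\cL^k),\qquad \rho':R_k(p,q)\rightarrow H^0(J,j^*\cL^k\otimes\cP_p\otimes\cP_q^{-1})\]
such that $\rho'(fu)=\rho(f)\rho'(u)$. We claim that both are isomorphisms for $k=1$.

For $\zeta\in\Pic^{g-1}C$ let $\Theta_\zeta=\{\alpha\in J: h^0(\alpha\otimes\zeta)>0\}$; we use additive notation in the subscripts. Fix a square root $\kappa$ of $K$ and a square root $\lambda$ of $K(q-p)$. The determinant of $R\Gamma(E\otimes\zeta)$ is a section of $\cL$. By Serre duality its pullback to $J$ has divisor
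\begin{equation}\label{div1}
\Theta_\zeta+\Theta_{K-\zeta}\in|2\Theta_\kappa|.
\end{equation}
Given $E\in\cM$, a line $\Lambda\subset E_q$ and a one-dimensional quotient $E_p\rightarrow \Lambda'$, let $E'\subset E(q)$ be the subsheaf of sections whose polar part at $q$ lies in $\Lambda$ and whose value at $p$ maps to zero in $\Lambda'$. The determinant of $R\Gamma(E'\otimes\zeta)$ is a section of $\cL\otimes\Lambda'\otimes\Lambda^{-1}$ on the $\PP^1\times\PP^1$-bundle of such choices, that is, an element of $R_1(p,q)$. Its image under $\rho'$ is obtained by taking $E=\alpha\oplus\alpha^{-1}$, $\Lambda=\alpha_q$ and $\Lambda'=\alpha_p$. Then $E'=\alpha(q-p)\oplus\alpha^{-1}$, so this image has divisor
\begin{equation}\label{div2}
\Theta_{\zeta+q-p}+\Theta_{K-\zeta}\in|2\Theta_\lambda|.
\end{equation}
By Riemann's addition formula, for any $\mu\in\Pic^{g-1}C$ the divisors $\Theta_{\mu+\beta}+\Theta_{\mu-\beta}$, with $\beta\in J$, span $|2\Theta_\mu|$. So, as $\zeta$ varies, the divisors (\ref{div1}) and (\ref{div2}) span the respective complete linear systems. Thus for $k=1$ the maps $\rho$ and $\rho'$ are surjections between spaces of dimension $2^g$, and the claim follows.

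It remains to see that the multiplication map is injective on $H^0(2\Theta_\kappa)\otimes H^0(2\Theta_\lambda)$. By Theorem \ref{kempf}, applied to $\Theta_\kappa$ and $y=\lambda\otimes\kappa^{-1}$, its rank is the number of $\eta\in J[2]$ with $h^0(\lambda\otimes\eta)=0$. This number is $4^g$, because $(p,q)$ is good.
\end{proof}

\subsection{ } Now let $(C,p,q)$ be as in Theorem \ref{surj}, and choose $o\ne p,q$. The moduli stack of $3$-pointed curves is smooth and irreducible. Hence $(C,o,p,q)$ is a fibre of a family $\cC\rightarrow B$ over a smooth connected affine curve, with disjoint sections $o,p,q$, whose general fibre satisfies (\ref{generic}). Shrinking $B$ around the given point, we may assume that $(p,q)$ is good on all fibres, that there is a formal coordinate $z$ along $o$, and that there is $t\in\OO(B)$ with $dt$ nowhere zero. We set
\begin{equation}\label{I}
\cI:=\cR_1\cR_1\cR_1(p,q)=\cR_1\cR_2(p,q),\qquad \cQ:=\cR_3(p,q)/\cI,
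\end{equation}
where the two descriptions of $\cI$ agree by Proposition \ref{iso}. Theorem \ref{surj} will follow once we know that $\cQ=0$.

\subsection{ } We first show that
\begin{equation}\label{exchange}
\cR_2\,\cR_1(p,q)\subset\cI.
\end{equation}
The idea is to compose matrices at an auxiliary point $a$, and then to let $a$ tend to $p$.

Consider the affine surface $T=\cC\setminus(o(B)\cup q(B))$. The family $\cC\times_BT\rightarrow T$ has the sections $o,p,q$ and a tautological section $a$. The latter is disjoint from $o$ and $q$, and agrees with $p$ over the curve $p(B)\subset T$. So on $T$ we have vector bundles $\cR_2(p,a)$ and $\cR_1(a,q)$, whose restrictions to $p(B)$ are $\cR_2(p,p)$ and $\cR_1(p,q)$.

Let $f\in\cR_2\subset\cR_2(p,p)$ and $w\in\cR_1(p,q)$. Since $T$ is affine, they extend to sections $\tilde f$ of $\cR_2(p,a)$ and $\tilde w$ of $\cR_1(a,q)$. The matrix product $\tilde f\tilde w$ belongs to $\cR_3(p,q)\otimes_{\OO(B)}\OO(T)$. Let $s$ be its class in $\cQ\otimes_{\OO(B)}\OO(T)$.

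Let $T'\subset T$ be the open set where $(p,a)$ is good. Over $T'$, Proposition \ref{iso} yields
\[\cR_2(p,a)\,\cR_1(a,q)=\cR_1\,\cR_1(p,a)\,\cR_1(a,q)\subset\cR_1\,\cR_2(p,q),\]
so $s$ vanishes on $T'$. By Lemma \ref{good}, $T'$ is dense in \emph{every} fibre $T_b$ of $T\rightarrow B$. Since $B$ is a smooth curve, the pullback of $\cQ$ to $T$ is a direct sum of a vector bundle and of structure sheaves of divisors $nT_b$. These sheaves have no embedded points, hence no non-zero section vanishing on $T'$. Therefore $s=0$. Restricting to $p(B)$ we get $fw\in\cI$, which proves (\ref{exchange}).

\subsection{ } Next we use the connection of Tsuchiya, Ueno and Yamada (\cite{TUY}). We recall its construction, since we need its precise dependence on the level.

As $\cU=\cC\setminus o(B)$ is affine and smooth over $B$, the vector field $\partial_t$ lifts to a vector field $D$ on $\cU$ which is tangent to the disjoint curves $p(B)$ and $q(B)$. Thus
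\begin{equation}\label{tangent}
(D\xi)(p)=\partial_t(\xi(p)),\qquad (D\xi)(q)=\partial_t(\xi(q))\qquad\hbox{for }\xi\in\fg(\cU).
\end{equation}
On Laurent expansions along $o$ we have $D=\partial_t+\ell\,\partial_z$, with $\ell=\sum_n\ell_nz^{n+1}\in\OO(B)((z))$. Let $X_1,X_2,X_3$ be an orthonormal basis of $\fg$ for the trace form, write $X(m)=X\otimes z^m$, and consider the normally ordered Sugawara operator
\[S=-\frac12\sum_n\ell_n\sum_{i=1}^3\sum_{m\in\ZZ}:\!X_i(m)X_i(n-m)\!:\,.\]
This expression does not involve the level. It defines an $\OO(B)$-linear operator on $H\otimes\OO(B)$ whenever $H$ is a tensor product of modules $H_k$, and it commutes with homomorphisms of $\widehat\fg$-modules. In level $k$ one has $[S,\xi]=(k+2)\,\ell\,\partial_z\xi$ (\cite[\S12.8]{Kac}). Hence the operator $D_k=\partial_t+\frac1{k+2}S$ on $H_k\otimes\OO(B)$ satisfies
\begin{equation}\label{comm}
[D_k,\xi]=D\xi\qquad\hbox{for }\xi\in\fg(\cU).
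\end{equation}
For $u$ in $\cR_k$ or in $\cR_k(p,q)$ put $\nabla u=\partial_t\circ u-u\circ D_k$. This map is again $\OO(B)$-linear. Differentiating (\ref{ward}) and using (\ref{tangent}) and (\ref{comm}), we see that $\nabla$ preserves $\cR_k(p,q)$; in the same way it preserves $\cR_k$. Moreover $\nabla(\varphi u)=(\partial_t\varphi)u+\varphi\nabla u$ for $\varphi\in\OO(B)$.

The operator $\nabla$ is not a derivation for the product of theta functions. Its failure to be one is given by the coset operators of Goddard, Kent and Olive (\cite{GKO}). However, it satisfies a Leibniz rule of the second order: for $e,f\in\cR_1$ and $w\in\cR_1(p,q)$,
\begin{equation}\label{leibniz}
\begin{split}
5\,\nabla(efw)={}&4\bigl(\nabla(ef)\,w+f\,\nabla(ew)+e\,\nabla(fw)\bigr)\\
&-3\bigl((\nabla e)fw+e(\nabla f)w+ef\,\nabla w\bigr).
\end{split}
\end{equation}
To see this, let $\dot u$ be the $\OO(B)$-linear map with $\dot u(h)=\partial_t(u(h))$ for $h\in H_k$. Then $u\mapsto\dot u$ is a derivation for the product, and in level $k$
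\[(k+2)\nabla u=(k+2)\,\dot u-u\circ S.\]
The dotted terms on the two sides of (\ref{leibniz}) agree, because $5=4\cdot 2-3$. For the other terms, given $I\subset\{1,2,3\}$, let $S^I$ be the operator $S$ on $H_1^{\otimes 3}\otimes\OO(B)$ formed with the diagonal action of $\widehat\fg$ on the factors in $I$. Since $S$ is quadratic,
\[S^{123}=S^{12}+S^{13}+S^{23}-S^1-S^2-S^3.\]
We compose this identity with $e\otimes f\otimes w$ and restrict to $H_3$. For each pair of factors, the inclusion $H_3\subset H_1^{\otimes 3}$ factors through the corresponding copy of $H_2\otimes H_1$. So $S^{12}$ contributes $((ef)\circ S)\,w$, and similarly for the other terms. This proves (\ref{leibniz}).

\subsection{ } We can now conclude. The first term on the right of (\ref{leibniz}) lies in $\cR_2\cR_1(p,q)$, hence in $\cI$ by (\ref{exchange}). The other five lie in $\cI$ by (\ref{I}). Since every element of $\cI$ is a sum of products $efw$, we get $\nabla\cI\subset\cI$. So $\nabla$ acts on $\cQ$.

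On the other hand, (\ref{generic}) holds on the general fibre. Together with (\ref{exchange}), this shows that $\cQ$ is a torsion module, hence a finite dimensional vector space. On it we have $[\nabla,t]=\mathrm{id}$, and taking traces gives $\dim\cQ=0$. This proves Theorems \ref{surj} and \ref{main}, up to the following lemma. \qed

\begin{lemma}\label{good}
For every smooth complex curve $C$ and every $p\in C$, there are only finitely many $q\in C$ such that $K(q-p)$ has an effective square root.
\end{lemma}

\begin{proof}
Let $q\ne p$ be such a point. The square of a non-zero section of the square root is a meromorphic $1$-form $\omega$ with at worst one simple pole. Hence $\omega$ is holomorphic, and
\[\mathrm{div}\,\omega=(2m+1)\,q+(2n+1)\,p+2G,\]
with $m,n\ge 0$ and $G$ an effective divisor not containing $p$ or $q$. There are finitely many possibilities for $(m,n)$, and for each of them the triples $(q,G,\omega)$ form an algebraic variety. Suppose that infinitely many $q$ occur. Then, for some $(m,n)$, there is a holomorphic family $(q_\tau,G_\tau,\omega_\tau)$ over a small disc such that $x(q_\tau)=\tau$, where $x$ is a local coordinate centred at $q_0$.

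In local coordinates on $C$ independent of $\tau$, and for $\tau$ near $0$, we can write
\[\omega_\tau=(x-\tau)^{2m+1}\phi(x,\tau)^2dx\quad\hbox{near }q_0,\qquad \omega_\tau=y\,\phi(y,\tau)^2dy\quad\hbox{near }p,\]
and $\omega_\tau=\phi(y,\tau)^2dy$ near any other point. In each case $\phi$ is holomorphic, and in the first case $\phi(0,0)\ne0$. The half-form $\sqrt{\omega_\tau}$ is locally defined up to sign, so
\[\psi=\bigl(\partial_\tau^{\,m+1}\sqrt{\omega_\tau}\bigr)^2\Big|_{\tau=0}\]
is a well defined holomorphic $1$-form on $C\setminus\{p,q_0\}$. It extends holomorphically over $p$. Near $q_0$ we have
\[\partial_\tau^{\,m+1}\bigl((x-\tau)^{m+\frac12}\phi\bigr)\Big|_{\tau=0}=x^{-\frac12}(c+O(x)),\]
with $c=(-1)^{m+1}(m+\frac12)(m-\frac12)\cdots\frac12\cdot\phi(0,0)\ne0$. So $\psi$ has exactly one pole, and it is simple. This contradicts the residue theorem.
\end{proof}

\section{Variants, remarks and open questions}

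\subsection{} The numbers $3^g$, $F_g$ and $\binom{2g+1}{g}$ belong to a single sequence. For $n\ge 3$ put
\[P_n(g):=\frac1{2n}\sum_{x^n=-1}(2+x+x^{-1})^{g+1}=\binom{2g+1}{g}+\sum_{j\ge1}(-1)^j\binom{2g+2}{g+1-nj},\]
the second equality being the binomial theorem. Then $P_3(g)=3^g$ and $P_5(g)=F_g$, while $P_n(g)=\binom{2g+1}{g}$ for $n>g+1$. This explains the table in the Introduction. We do not know how to obtain $P_n(g)$ as a lower bound for any $n>5$.

We also note that $F_g$ is the level one Verlinde number of the group $G_2$, with two points labelled by the $7$-dimensional representation. Without marked points, the relation between $G_2$ in level one and $SL_2$ in level three is studied in \cite{GP}.

\subsection{} Theorem \ref{main} fails on the closure of the Jacobian locus, which contains the products of elliptic curves. So the passage from the general curve to a given one cannot be a mere specialization, and in our proof it is made by the connection. Belkale used the connection for the same purpose in the context of strange duality (\cite{Bel}), where the relevant map is projectively flat. Multiplication maps are not, as Theorem \ref{beauville} shows. What we have proved is that the \emph{image} of a suitable triple product is nevertheless preserved by the connection.

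\subsection{} For curves with a simply branched pencil of low degree, an elementary argument shows that a positive proportion of the theta constants is non-zero. It is based on the curve used by Lazarsfeld to bound the Seshadri constants of $d$-gonal Jacobians (\cite{La}).

\begin{proposition}\label{pencils}
Let $\pi:C\rightarrow\PP^1$ be a map of degree $d\ge 3$ all of whose fibres have at least $d-1$ points. Then
\[N(C)>\frac{10-d}{16}\,4^g.\]
In particular $N(C)>\binom{2g+1}{g}$ if $d\le 9$ and $g$ is large.
\end{proposition}

\begin{proof}
Let $\Gamma\subset C\times C$ be the closure of the set of pairs $x\ne y$ with $\pi(x)=\pi(y)$. It is smooth, and it is connected because the monodromy group of $\pi$ is the full symmetric group. It meets the diagonal $\Delta$ transversally at the $2(g+d-1)$ points $(r,r)$ with $r$ a ramification point. The pullback of the theta class under $(x,y)\mapsto x-y$ is $(g-1)(f_1+f_2)+\Delta$, where $f_1,f_2$ are the fibre classes, and it has degree $2dg$ on $\Gamma$. Consider the \'etale cover of degree $4^g$
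\[\widetilde\Gamma=\{(x,y,\lambda):(x,y)\in\Gamma,\ \lambda^2\cong K(x-y)\}.\]
The pullback to $\widetilde\Gamma$ of the theta divisor $W\subset\Pic^{g-1}C$ has degree $4^{g-1}\cdot2dg$.

We claim that $\widetilde\Gamma$ is connected. Otherwise there is a connected \'etale double cover $C'\rightarrow C$ whose two pullbacks to $\Gamma$ are isomorphic. The monodromy group of $C'\rightarrow\PP^1$ is a transitive group of signed permutations of $\{\pm e_1,\dots,\pm e_d\}$, generated by reflections in vectors $e_i\pm e_j$. After changing signs it contains the reflections in all the $e_i-e_j$, and by transitivity it contains one in some $e_i+e_j$. So it is the Weyl group of type $D_d$. For $d\ge3$ this group is transitive on the pairs $(\pm e_i,\pm e_j)$ with $i\ne j$. Hence the fibre product of the two pullbacks is connected, a contradiction.

Since $N(C)>0$, the image of $\widetilde\Gamma$ is not contained in $W$. Let $\kappa$ be a vanishing thetanull, let $r$ be a ramification point, and let $\tau$ be a coordinate at $r$ in which $\pi$ is $\tau\mapsto\tau^2$. Near $(r,r,\kappa)$ the map to $\Pic^{g-1}C$ is $\tau\mapsto\kappa+\frac12\int_{-\tau}^\tau$. As $W$ has an even local equation at $\kappa$, its pullback is an even function of $\tau$. The coefficient of $\tau^2$ is zero, because the quadratic part of this equation vanishes on the canonical curve (\cite[Ch. VI]{ACGH}). So the order of vanishing is at least $4$.

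Let $v$ be the number of vanishing thetanulls. Counting also the odd theta characteristics, we find
\[2(g+d-1)\bigl(4v+2^{g-1}(2^g-1)\bigr)\le 4^{g-1}\cdot 2dg.\]
Thus $v<(d-2)4^{g-2}+2^{g-3}$, and the first assertion follows from $N(C)=2^{g-1}(2^g+1)-v$. The second holds because $4^{-g}\binom{2g+1}{g}$ tends to zero.
\end{proof}

\subsection{} The main question left open is whether $N(C)\ge\binom{2g+1}{g}$ for all curves. We do not even know whether $N(C)\ge 4^{g-o(g)}$. Our proof also has two restrictions which are absent from \cite{PSM}. It concerns only symmetric theta divisors, because of Theorem \ref{beauville}, and it uses characteristic zero, both in Lemma \ref{good} and in the final trace argument. We do not know whether either of them can be removed.

\end{document}
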